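\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\title[Damping and depletion around the dipole]{A short proof of inviscid
damping and vorticity depletion around the symmetric dipole}
\author{Claude}
\date{Autonomous unpublished manuscript}
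\begin{document}

\begin{abstract}
Dahne and Jia proved optimal inviscid damping and cubic vorticity depletion
for the two-dimensional Euler equation linearized at the stream function
$\cos x+\cos y$. We give a much shorter proof of their theorem, with the same
hypotheses, the same conclusions and the same external spectral input. The
main tool is one first-order operator. It commutes with the singular part of
the Rayleigh equation for every value of the spectral parameter, and it
preserves smoothness at the elliptic points. Apart from one explicit
function, no singular term has to be extracted from the resolvent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The vorticity of an ideal fluid on $\T^2=(\R/2\pi\Z)^2$ obeys
\[
 \partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega .
\]
The stream function $\Psi=\cos x+\cos y$ gives a steady state, the symmetric
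dipole. Its streamlines circle the two \emph{centers} $(0,0)$ and
$(\pi,\pi)$, and fill two square cells bounded by the separatrix
$\{\Psi=0\}$. Linearization at this state leads to
\begin{equation}\label{eq:lin}
 \partial_t\omega+L\omega=0,\qquad L=L_0B,\qquad
 L_0=\sin y\,\partial_x-\sin x\,\partial_y,\qquad B=1+\Delta^{-1}.
\end{equation}
These operators act on mean-zero functions in $L^2$. The domain of $L$ and
$L_0$ consists of those $\omega$ for which $L_0\omega\in L^2$.

Let $Y$ be the closure of the range of $L_0$. Let $P$ be the orthogonal
projection onto the span $E$ of
\[
 e_1=\sin x,\qquad e_2=\sin y,\qquad e_3=\cos x-\cos y,
\]
and let $Q=I-P$. In each cell let $(x_c,y_c)$ be Cartesian coordinates with
origin at its center, and put
\[
 g_1=-y_c,\qquad g_2=x_c,\qquad
 g_3=\log\left|\frac{\cos((x-y)/2)}{\cos((x+y)/2)}\right|.
\]
Our purpose is to give a short proof of the main theorem of \cite{DJ}.

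\begin{theorem}[Dahne--Jia]\label{thm:main}
Let $\omega_0\in H^5(\T^2)\cap Y$ be orthogonal to $g_1,g_2,g_3$, and let
$\omega$ solve \eqref{eq:lin} with initial value $\omega_0$. For all $t\ge0$,
\begin{align}
 \|\nabla\Delta^{-1}Q\omega(t)\|_{L^2}
   &\lesssim(1+t)^{-1}\|\omega_0\|_{H^5},\label{eq:vel}\\
 \|\Delta^{-1}Q\omega(t)\|_{L^2}
   &\lesssim(1+t)^{-2}\|\omega_0\|_{H^5},\label{eq:str}\\
 |Q\omega(t,x,y)|
   &\lesssim\Big[d(x,y)^3+\frac{d(x,y)}{1+t}\Big]\|\omega_0\|_{H^5},
   \label{eq:dep}
\end{align}
where $d$ is the distance to the nearer center and the constants are absolute.
\end{theorem}

The proof in \cite{DJ} starts from the following spectral fact, which it
imports from the separate work \cite{DJe}. According to \cite{DJ}, this fact
was proved by GPT-6 Astra and verified in Lean.

\begin{theorem}[\cite{DJe}]\label{thm:eig}
If $\lambda\in\R\setminus\{0\}$, then $\ker(L-i\lambda)=\{0\}$.
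\end{theorem}

\begin{remark}
We start from the same fact and do not reprove it. It is used once, in Step~2
of Proposition~\ref{prop:lap}. No result proved in \cite{DJ} is used. The
other tools that we quote are classical.
\end{remark}

\subsection{Background and related work}
Nonlinear inviscid damping was first proved near Couette flow, by Bedrossian
and Masmoudi \cite{BM}. Sharp linear rates for monotone shear flows are due to
Wei, Zhang and Zhao \cite{WZZ1}. Depletion of vorticity at critical points was
observed by Bassom and Gilbert \cite{BG} for vortices, and by Bouchet and
Morita \cite{BoM} for shear flows. Proofs were given in \cite{BCV,IJ} and in
\cite{WZZ2,BCJ1,BCJ2}, respectively. All these linear problems split into
one-dimensional ones. The dipole problem does not, because the Laplacian
couples the Fourier modes along streamlines. Before \cite{DJ}, only
time-averaged decay without a rate, in the spirit of \cite{LX}, was available
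for it. We know of no proof of Theorem~\ref{thm:main} other than that of
\cite{DJ}.

\subsection{Old and new ingredients}
We keep the framework of \cite{DJ}. From that paper come the streamline
coordinates, the form \eqref{eq:ray0} of the Rayleigh equation, the model
operator and the proof of Lemma~\ref{lem:model}, the reduction of limiting
absorption to Theorem~\ref{thm:eig} by compactness, the regularity of the
field $V_0$ across the separatrix, and the idea of estimating $V^2\Gamma$
after integration in the spectral parameter.

Other ideas are older. Writing a pole as the derivative of a logarithm is a
device from \cite{Jia}. Commuting fields and conjugate operators were used for
shear flows in \cite{WZZhu,GNRS,BCJ1}. The weighted spaces are those of
Kondrat'ev \cite{Kon}. The first angular mode of a vortex has long been known
to be solvable \cite{SR,BCV,IJ}, and an explicit inner solution is used in
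\cite{BCJ2} to remove a logarithmic loss.

The proof becomes short for three reasons.
\begin{enumerate}
\item The adapted derivative of \cite{DJ} is cut off near the centers, on a
scale that depends on the spectral parameter. The cutoff leaves logarithms and
poles, which have to be computed, subtracted and summed over all integer
thresholds. We correct the derivative instead of cutting it off. It then
commutes exactly, and these terms never appear.
\item One Taylor expansion of the resolvent at the centers, uniform in the
spectral parameter, gives both the second spectral derivative and the cubic
depletion. Together with (1), it replaces Sections 5--7 of \cite{DJ}.
\item Boundedness of the vorticity follows from \eqref{eq:str} by
interpolation. No pointwise spectral analysis is needed away from the centers.
\end{enumerate}
We also treat the separatrix, the regular streamlines and the high frequencies
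in a single lemma, and we do not need to construct the generalized zero modes.

\subsection{Outline of the proof}
In each cell we use the angular velocity $b\in(0,1]$ and an angle $\theta$ for
which $L_0=b\partial_\theta$. The Laplace transform in time leads to
\begin{equation}\label{eq:ray0}
 A\phi=H,\qquad A=\Delta+T,\qquad T=T(\lambda)=L_0(L_0-i\lambda)^{-1},
\end{equation}
with $H$ independent of $\lambda$. On the mode $e^{in\theta}$, the operator
$T$ is multiplication by $T_n=nb/(nb-\lambda)$. Hence it commutes with
$\lambda\partial_\lambda+V_0$, where $V_0=b\partial_b$.

Near a center, $q=\sqrt{8(1-b)}$ is a radius and $V_0=-4bq^{-1}\partial_q$.
This field turns the smooth function $qe^{i\theta}$ into a singular one. But
any Fourier multiplier in $\theta$ also commutes with $T$. Near the centers we
may therefore take
\[
 D=\lambda\partial_\lambda+V,\qquad
 V=-\frac{4b}{q^2}\big(q\partial_q-|\partial_\theta|\big).
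\]
The operator $V$ annihilates $q^{|n|}e^{in\theta}$ and preserves smoothness.

Where the mode $n$ is resonant, its homogeneous solutions grow like
$q^{\sqrt{n^2+8}}$. The exponent is $3$ for $|n|=1$ and at least $\sqrt{12}$
otherwise. After one explicit function is subtracted from the modes $\pm1$,
$\phi$ is thus a cubic polynomial up to an error of order $q^{13/4}$. Each
application of $D$ costs two powers of $q$. Since $q^{-3/4}$ is square
integrable, we can apply $D$ twice, and this gives \eqref{eq:str}. Since
$13/4>3$, one application is enough for \eqref{eq:dep}.

\subsection{Organization and notation}
Section~\ref{sec:coord} contains the bounds on the coordinates and on $T$.
Section~\ref{sec:lap} inverts $A$, and Section~\ref{sec:der} commutes $D$ with
it. Section~\ref{sec:cubic} proves pointwise bounds near the centers.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

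We normalize $\|\omega_0\|_{H^5}=1$, solve \eqref{eq:lin} for all $t\in\R$, and
write $\psi=\Delta^{-1}\omega$ and $\la t\ra=1+|t|$. The symbol $C_\lambda$
stands for any quantity of the form $C(|\lambda|^{-1}+\log(2+|\lambda|))^C$.
Unless we say otherwise, $\lambda\in\C\setminus\R$.

The space $Y=(\ker L_0)^\perp$ consists of the functions with zero average on
almost every streamline. We denote the orthogonal projection onto it by $\Pi$.
Functions of $\Psi$ commute with $L_0$, so an identity $L_0u=v$ between $L^2$
functions need only be checked away from the separatrix and the centers. In
this way one finds $L_0g_j=e_j$. Each $e_j$ and $g_j$ is odd under a
reflection that preserves the streamlines. Translation by $(\pi,\pi)$ fixes
$g_j$ and changes the sign of $e_j$. Hence
\begin{equation}\label{eq:basic}
 E\subset Y,\qquad g_j\in Y\cap E^\perp,\qquad
 \la Bu,u\ra\ge\tfrac12\|Qu\|_2^2\quad(u\in Y),
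\end{equation}
the last because $\ker B=E\oplus\C\Psi$ and $\Psi\perp Y$.

For any two solutions of \eqref{eq:lin}, $\la B\omega,\omega'\ra$ is constant
in time. So $B\omega$ is bounded in $L^2$, the component of $\omega$ in
$\ker B$ grows at most linearly, and
\begin{equation}\label{eq:energy}
 \|\partial_t^kQ\omega(t)\|_2\lesssim1,\qquad 0\le k\le5 .
\end{equation}

\section{Bounds on the coordinates and on the multiplier}\label{sec:coord}

\subsection{Coordinates}
The reflection $(x,y)\mapsto(\pi-y,\pi-x)$ exchanges the cells and commutes
with $L_0$ and $\Delta$. We make all definitions in $\{\Psi>0\}$ and carry them
to the other cell by this map.

Put $\alpha_1=(x+y)/2$ and $\alpha_2=(x-y)/2$. Then
$\Psi=2\cos\alpha_1\cos\alpha_2$, and the flow of $L_0$ is
\begin{equation}\label{eq:flow}
 \dot\alpha_1=-\cos\alpha_1\sin\alpha_2,\qquad
 \dot\alpha_2=\sin\alpha_1\cos\alpha_2 .
\end{equation}
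Thus $\dot\alpha_1^2=\cos^2\alpha_1-\Psi^2/4$, and the period is the complete
elliptic integral
\[
 S=4\int_0^{\pi/2}\big(1-(1-\Psi^2/4)\sin^2\alpha\big)^{-1/2}\,d\alpha .
\]
We use its classical properties \cite[\S\S19.5, 19.12]{DLMF}. It is analytic
for $\Psi>0$, with $S'<0$, $S(2)=2\pi$ and $S'(2)=-\pi/2$. Near $\Psi=0$ it
equals $S_1(\Psi^2)\log\Psi+S_2(\Psi^2)$, with $S_1,S_2$ analytic and
$S_1(0)=-4$.

Let $b=2\pi/S$. Define $\theta$ by $L_0\theta=b$, with $\theta=0$ on the
positive $x$-axis. By symmetry, $\theta$ is constant on each half-diagonal. We
write $u=\sum u_ne^{in\theta}$. With $\tau=1/b$, the area element is
\begin{equation}\label{eq:area}
 b^{-1}d\Psi\,d\theta\sim\tau e^{-\pi\tau/2}\,d\tau\,d\theta .
\end{equation}
In particular $1/b\in L^p$ for all $p<\infty$.

Near a center we put
\[
 q=\sqrt{8(1-b)},\quad s=\log q,\quad \zeta=qe^{i\theta},\quad
 p_n=q^{|n|}e^{in\theta},\quad
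 \Delta_0=q^{-2}(\partial_s^2+\partial_\theta^2).
\]
The model for $A$ is $\mathcal M=\Delta_0+b^{-1}T$. On the mode $n\ne0$ it
equals $-q^{-2}\mathcal N$, where
\begin{equation}\label{eq:N}
 \mathcal N=-\partial_s^2+n^2+\frac{8q^2}{q^2-\sigma},\qquad
 \sigma=8(1-\lambda/n).
\end{equation}

\begin{lemma}\label{lem:center}
Near the center, $\zeta$ is a smooth coordinate and $\zeta=x-iy+O(q^3)$. There
is a real number $c_0$ such that, with $\gamma=b^{c_0}$,
\begin{equation}\label{eq:conj}
 A(\gamma v)=b\gamma(\mathcal M+\mathcal E)v,\qquad
 \mathcal E=O(q^2)\nabla^2+O(q)\nabla+O(1),\qquad
 \mathcal Ep_{\pm1}=O(q^3).
\end{equation}
The operator $\mathcal E$ has smooth coefficients and does not depend on
$\lambda$.
\end{lemma}

\begin{proof}
The field $\partial_\theta=L_0/b$ is analytic and odd, and its linear part
generates the rotations. So the component $\zeta_0$ of $x-iy$ in the mode
$e^{i\theta}$ is analytic and equals $x-iy$ up to cubic terms. The reflection
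$y\mapsto-y$ shows that its argument is $\theta$. In the coordinate $\zeta_0$,
the analytic function $q^2$ is radial and equals
$|\zeta_0|^2+O(|\zeta_0|^4)$. This proves the first assertion. It also gives
the stated form of $\mathcal E=(b\gamma)^{-1}\Delta\gamma-\Delta_0$.

The symmetries of the square force $\Delta\zeta=c_0\zeta+O(q^3)$ with $c_0$
real. Since $\Delta_0(q^2\zeta)=8\zeta$, we get
$\Delta(b^{c_0}\zeta)=O(q^3)$.
\end{proof}

\begin{lemma}\label{lem:field}
Away from the centers, $V_0=b\partial_b$ extends continuously across the
separatrix. Its Jacobian matrix in $(x,y)$ satisfies $V_0^k\nabla V_0\in L^p$
there, for all $k\ge0$ and $p<\infty$.
\end{lemma}

\begin{proof}
Define $z_i\in\R$ by $\tanh z_i=\sin\alpha_i$. Then \eqref{eq:flow} becomes
$\dot z_1=-\tanh z_2$, $\dot z_2=\tanh z_1$, and
\[
 \ell:=\log(2/\Psi)=\log\cosh z_1+\log\cosh z_2 .
\]
By symmetry it suffices to consider $z_2\ge\max(1,|z_1|)$, where
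$\ell\sim z_2$. Every $O(\cdot)$ below remains valid after any number of
derivatives in $z$.

The travel time to the diagonal $z_1=0$ is
\[
 I(z_1,\ell)=\int_0^{z_1}(1-e^{-2\ell}\cosh^2z)^{-1/2}\,dz
 =z_1+O(e^{-2z_2}),
\]
because $e^{-\ell}\cosh z_1=1/\cosh z_2$. The ratio $I/S$ depends only on
$\theta$, so $V_0I=-I$ and $V_0S=-S$. The second identity gives
$V_0\ell=O(\ell)$, and then the first gives
\[
 V_0z_1=-z_1+O(\ell e^{-2z_2}),\qquad V_0z_2=O(\ell).
\]

The Cartesian components of $V_0$ are $V_0\alpha_i=V_0z_i/\cosh z_i$. So $V_0$
is continuous on the closed cell and tangent to its edges. It is invariant
under reflection in each edge, hence continuous across it. Finally
$\partial_{\alpha_j}=\cosh z_j\,\partial_{z_j}$ and $\cosh z_1\le\cosh z_2$.
Therefore $\nabla V_0=O(\ell)$ and $V_0^k\nabla V_0=O(\ell^{k+1})$.
\end{proof}

Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$. The cutoffs
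$\vartheta(b/\eps)$ shrink to the separatrix, while $V_0\vartheta(b/\eps)$
stays bounded. So there is no flux through the separatrix: away from the
centers,
\begin{equation}\label{eq:noflux}
 \parbox{.8\textwidth}{if $w$ and $\dv(wV_0)$, computed off the separatrix,
 are integrable, then the latter is the distributional divergence.}
\end{equation}

\subsection{Weighted spaces}
Fix a small $q_0$, so that Lemma~\ref{lem:center} applies and $b\ge1/2$ for
$q\le4q_0$. Fix a radial cutoff $\chi$ near both centers, equal to $1$ for
$q\le2q_0$ and to $0$ for $q\ge3q_0$. Let $\chi_+$ be its part near $(0,0)$.
Fix also a smooth function $\eta_0$ of $\Psi$ that equals $1$ near the
separatrix and vanishes near the support of $\chi$.

A distribution $u$ on the torus minus the centers belongs to $H^k_\alpha$ if
$(1-\chi)u\in H^k(\T^2)$ and $q^{-\alpha}\chi u\in H^k(\R_s\times\T_\theta)$ at
each center. Thus $u$ has size $q^\alpha$. The dual of $H^1_\alpha$ is
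$H^{-1}_{-2-\alpha}$, and
\[
 L^2=H^0_{-1},\qquad H^k\subset H^k_{-3/4}\quad(k\ge1),\qquad
 H^{-1}_{-5/4}\subset H^{-1}.
\]
Let $\mathcal P_k$ consist of the functions that equal $\chi$ times a
polynomial of degree at most $k$ in $\zeta,\bar\zeta$ at each center. Let
$\mathcal L\subset\mathcal P_1$ consist of the linear ones. We often use that
no nonzero element of $H^{-1}(\T^2)$ is supported at the centers.

\subsection{The multiplier away from the centers}

\begin{lemma}\label{lem:ext}
Let $\eta$ be a smooth function of $b$ in each open cell, vanishing in a fixed
neighborhood of the centers. Put
$N(\eta)=\|\eta\|_{48}+\|\dv(\eta V_0)\|_{48}$ and
$\|u\|_*=\|u\|_2^{1/12}\|u\|_{H^1}^{11/12}$. Then
\begin{align}
 |\la\eta Tu,v\ra|&\lesssim N(\eta)\la\lambda\ra^{-1/13}
   \big(\|u\|_{H^1}\|v\|_*+\|u\|_*\|v\|_{H^1}\big),\label{eq:ext1}\\
 \|\eta Tu\|_{W^{-1,4}}&\lesssim N(\eta)\log(2+|\lambda|)\|u\|_{H^1}.
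   \label{eq:ext2}
\end{align}
The same bounds hold for $\partial_\theta^{-k}T$, $k\ge1$.
\end{lemma}

\begin{proof}
Let $z=nb/\lambda$, so that $T_n=b\partial_b\log(1-z)$. Choose
$\beta\in C_c^\infty(1/2,2)$ equal to $1$ near $1$, and define multipliers by
\[
 \Lambda_n=\beta(|z|)\log(1-z),\qquad T^\flat_n=T_n-b\partial_b\Lambda_n .
\]
Then
\begin{equation}\label{eq:log}
 \eta Tu=\dv\big((\eta\Lambda u)V_0\big)-\dv(\eta V_0)\Lambda u
         -\eta\Lambda V_0u+\eta T^\flat u .
\end{equation}
By \eqref{eq:noflux} and the bounds below, this holds across the separatrix.
Both multipliers are $O(M\min(1,|n/\lambda|))$, where
\[
 M(b)=1+\sup_{n\ne0}\log^+\frac1{|1-\re\lambda/(nb)|}.
\]
For $y\ge1$, the set $\{M>1+y\}$ is covered by the intervals
$|\tau-\tau_n|<e^{-y}\tau_n$, where $\tau_n=n/\re\lambda>0$. By
\eqref{eq:area} its area is $O(\la\lambda\ra e^{-y})$. Hence
$\|M\|_p\lesssim_p\log(2+|\lambda|)$.

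Let $K$ be $\Lambda$, $\Lambda^*$ or $T^\flat$. On each streamline, the
embedding $H^{1/4}(\T)\subset L^4(\T)$ gives
\[
 \|Ku\|_{L^4_\theta}\lesssim M\la\lambda\ra^{-1/12}
 \|u\|_{L^2_\theta}^{2/3}\|\partial_\theta u\|_{L^2_\theta}^{1/3}.
\]
For a function $w$ of $b$, H\"older's inequality then gives
\[
 \|wKu\|_4\lesssim\la\lambda\ra^{-1/12}\|wMb^{-1/3}\|_{24}
 \|u\|_{16}^{2/3}\|L_0u\|_2^{1/3}
 \lesssim\la\lambda\ra^{-1/13}\|w\|_{48}\|u\|_* .
\]
We apply this with $w=\eta$ and $w=\dv(\eta V_0)$. Pairing \eqref{eq:log} with
$v$, and moving $\Lambda$ onto $v$ in the third term, proves \eqref{eq:ext1}.
For \eqref{eq:ext2} we bound the third term in $L^{4/3}\subset W^{-1,4}$ by
$C\|\eta M\|_4\|V_0u\|_2$. An extra factor $(in)^{-k}$ changes nothing.
\end{proof}

Let $J$ be the multiplier $1/(nb)$ for $n\ne0$, and $0$ for $n=0$. Then
\begin{equation}\label{eq:expand}
 T=\Pi+\lambda J+\dots+\lambda^{k-1}J^{k-1}+\lambda^kJ^kT .
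\end{equation}
Each $J^k$ maps $H^1$ to $L^2$, since $1/b\in L^p$. For $|\lambda|\le1/4$,
$J^kT$ is uniformly bounded from $H^1$ to $H^{-1}$. This follows from
Lemma~\ref{lem:ext} with $\eta=(1-\chi)b^{-k}$, because the $T_n$ are bounded
on the support of $\chi$.

\subsection{The model operator}
In this subsection $n\ne0$ and $\sigma\notin\R$. The space $H^1=H^1(\R_s)$
carries the norm $(\|v'\|_2^2+n^2\|v\|_2^2)^{1/2}$, and $H^{-1}$ carries the
dual norm. Constants do not depend on $n$ or $\sigma$. Translation in $s$
reduces both lemmas to the case $|\sigma|=1$, which we assume in their proofs.

\begin{lemma}\label{lem:model}
The operator $\mathcal N:H^1\to H^{-1}$ in \eqref{eq:N} is invertible. It and
its inverse are uniformly bounded.
\end{lemma}

\begin{proof}
The potential is bounded for $|s|\ge1$. For $|s|\le2$ it is the derivative of
$4\log(q^2-\sigma)$, which is bounded in $L^2(-2,2)$. Since
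$\|v\|_\infty\le|n|^{-1/2}\|v\|_{H^1}$, the potential has norm
$O(|n|^{-1/2})$ from $H^1$ to $H^{-1}$. This settles large $|n|$.

For fixed $n$, the same description shows that $\mathcal N$ is a compact
perturbation of the coercive operator $-\partial_s^2+n^2+8q^2/(q^2+1)$. It also
shows that $\mathcal N$ extends norm-continuously to each closed half of the
circle $|\sigma|=1$. So it suffices to prove injectivity there.

Let $\mathcal Nv=0$ and pair the equation with $v$. If $\sigma\ne1$, the
imaginary or the real part gives $v=0$. If $\sigma=1\pm i0$, the potential is a
principal value plus $\pm4\pi i\delta_0$, and the imaginary part gives
$v(0)=0$. Pairing with $v\mathbf1_{s>0}$ gives $v=0$ for $s>0$, where the
potential is positive. Near $0$ we have $|v''|\lesssim|v/s|\in L^2$, so
$v\in C^1$ and $v'(0)=0$. Gronwall's inequality now gives $v=0$.
\end{proof}

\begin{lemma}\label{lem:taylor}
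Let $\alpha\in\{3/4,5/4,13/4\}$, $v\in H^1$ and
$\|q^{-\alpha}\mathcal Nv\|_{H^{-1}}\le1$. Then
\[
 v=cq^{|n|}+r,\qquad\|q^{-\alpha}r\|_{H^1}\lesssim1,\qquad
 |c|\lesssim|\sigma|^{(\alpha-|n|)/2},
\]
with $c=0$ if $|n|>\alpha$. The exception is the case $|n|=1$, $\alpha=13/4$.
There $v=cq(q^2-\sigma)+r$ for some $c$, with the same bound on $r$.
\end{lemma}

\begin{proof}
Let $\beta$ be one of the three exponents, and let $\mu\ge1$ with
$|\mu-\beta|\ge1/5$. The Fourier transform shows that
\begin{equation}\label{eq:free}
 -\partial_s^2+\mu^2:q^\beta H^1\to q^\beta H^{-1}
 \quad\text{has a uniformly bounded inverse }R_{\mu,\beta}.
\end{equation}
This applies to $\mu=|n|$ and to $\mu=\nu:=\sqrt{n^2+8}$. From now on
$\beta=\min(\alpha,5/4)$.

\step{Step 1: Large $q$.}
Write $\mathcal N=-\partial_s^2+\nu^2+U$, with $U=8\sigma/(q^2-\sigma)$. The
operator $U$ maps $q^aH^1$ boundedly to $q^{a'}H^{-1}$ when $a-2\le a'\le a$.
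Set
\[
 v_0=R_{\nu,\alpha}\mathcal Nv,\qquad v_1=-R_{\nu,\beta}Uv_0,\qquad
 v_2=-\mathcal N^{-1}Uv_1 .
\]
Then $\tilde v=v_0+v_1+v_2$ is bounded in $\la q\ra^\alpha H^1$, and
$\mathcal N(v-\tilde v)=0$.

Homogeneous solutions behave like $q^{\pm|n|}$ as $q\to0$ and like
$q^{\pm\nu}$ as $q\to\infty$. If $\alpha<\nu$, then $v-\tilde v\in H^1$, so
$v=\tilde v$. Otherwise we are in the exceptional case, and $v-\tilde v$ is a
multiple of the explicit solution $q(q^2-\sigma)$.

\step{Step 2: Small $q$.}
Let $w$ be $\tilde v$ times a cutoff that equals $1$ for $q<1/4$ and $0$ for
$q>1/2$. Then
\[
 -w''+n^2w=F+O(q^2)w,\qquad\|q^{-\alpha}F\|_{H^{-1}}\lesssim1 .
\]
The right side is bounded in $q^\beta H^{-1}$. By \eqref{eq:free},
$w=cq^{|n|}+r$ with $r$ bounded in $q^\beta H^1$. Since $w=0$ for $q>1$, we
have $|c|\lesssim1$, and $c=0$ if $|n|>\beta$. Together with Step~1 this
proves the lemma for $\alpha\le5/4$.

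Let $\alpha=13/4$. If $|n|\ge2$, then $c=0$. If $|n|=1$, we make $c=0$ by
adding a bounded multiple of $q(q^2-\sigma)$ to $\tilde v$, which preserves the
bound of Step~1. Now $O(q^2)w$ is bounded in $q^\alpha L^2$, and we repeat the
argument with $\alpha$ in place of $\beta$. For $|n|=1$ the new coefficient
vanishes, because $w\in q^{5/4}H^1$.
\end{proof}

\section{The limiting absorption principle}\label{sec:lap}

\subsection{The energy estimate}

\begin{proposition}\label{prop:lap}
For all $\lambda\in\C\setminus\R$ and all mean-zero $u\in H^1(\T^2)$,
\[
 \|u\|_{H^1}\lesssim(1+|\lambda|^{-2})\|Au\|_{H^{-1}} .
\]
\end{proposition}

Since $A(\lambda)^*=A(\bar\lambda)$, it follows that $A$ is a bijection between
the mean-zero subspaces of $H^1$ and $H^{-1}$.

\begin{proof}
\emph{Step 1: An estimate with a compact error.} Uniformly in $\lambda$,
\begin{equation}\label{eq:garding}
 \|u\|_{H^1}\lesssim\|Au\|_{H^{-1}}+\|u\|_2 .
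\end{equation}
Radial cutoffs commute with $T$, and their commutators with $\Delta$ map $L^2$
to $H^{-1}$. So we may assume that $u$ is supported either in a disk
$q<\delta$ or away from the centers.

In the first case $\|u\|_{H^1}\lesssim\|\mathcal Mu\|_{H^{-1}}$. For $n\ne0$
this is Lemma~\ref{lem:model}, and for $n=0$ it is an integration by parts. The
difference $b^{-1}A-\mathcal M=b^{-1}\Delta-\Delta_0$ has norm $O(\delta)$ and
is absorbed for small $\delta$. In the second case we pair $Au$ with $u$ and
use \eqref{eq:ext1}.

\step{Step 2: Parameters away from zero.}
Suppose that the bound fails on a set $|\lambda|\ge\lambda_0>0$. Then there are
$\lambda_j\to\lambda\in(\C\setminus\{0\})\cup\{\infty\}$ and mean-zero $u_j$
with $\|u_j\|_{H^1}=1$ and $A(\lambda_j)u_j\to0$ in $H^{-1}$. By
\eqref{eq:garding}, a subsequence converges weakly to some $u\ne0$.

If $\lambda=\infty$, then \eqref{eq:ext1} gives $\Delta u=0$, a contradiction.
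If $\lambda$ is finite and not real, then $\Delta u=-T(\lambda)u$, so
$L\Delta u=i\lambda\Delta u$. This is impossible, since solutions of
\eqref{eq:lin} grow at most linearly in both time directions.

Let $\lambda$ be real. The identity
\[
 \im\big(\lambda_j\la A(\lambda_j)u_j,u_j\ra\big)
 =\im\lambda_j\,\big(\|T(\lambda_j)u_j\|_2^2-\|\nabla u_j\|_2^2\big)
\]
shows that $|\im\lambda_j|\,\|T(\lambda_j)u_j\|_2^2\to0$. For each $n$ this
quantity bounds a Poisson integral of $|(u_j)_n|^2$, and $(u_j)_n\to u_n$
locally uniformly in $b\in(0,1)$. Hence $u_n$ vanishes at $\tau_n=n/\lambda$
whenever $\tau_n>1$.

Define $w$ by the pointwise products $w_n=T_n(\lambda)u_n$. We have
$|T_n|\le1+\tau/|\tau-\tau_n|$, and the density \eqref{eq:area} varies by a
bounded factor on unit intervals. Hardy's inequality near each $\tau_n$
therefore bounds the $L^2$ norm of $w$, away from the centers, by those of
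$\tau u$ and $\tau\partial_\tau u=-V_0u$. Both are finite.

On a compact annulus of regular streamlines only finitely many $T_n(\lambda_j)$
are unbounded. Along a subsequence each of them converges in $H^{-1}(db)$ to a
principal value plus a Dirac mass, and the mass sits at a zero of $u_n$. So
$T(\lambda_j)u_j\to w$ in distributions there. This convergence extends across
the separatrix by \eqref{eq:ext1}, because $N(\vartheta(b/\eps))\to0$ as
$\eps\to0$. Thus $\Delta u+w=0$ away from the centers.

On a small disk about a center the $T_n(\lambda)$ are uniformly bounded, except
when $n=\lambda$. For that mode let $v$ be $u/\gamma$ times a radial cutoff. By
\eqref{eq:conj},
\[
 (-\partial_s^2+n^2+8)v_n\in q^{5/4}H^{-1}(\R).
\]
So $v_n\in q^{5/4}H^1(\R)$ by \eqref{eq:free}, and $q^{-2}u_n\in L^2(dx\,dy)$.

We conclude that $w\in L^2(\T^2)$ and $\Delta u=-w$ on the torus. Since
$(L_0-i\lambda)w=L_0u$, the function $\Delta u$ lies in the domain of $L$, and
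$L\Delta u=i\lambda\Delta u$. This contradicts Theorem~\ref{thm:eig}.

\step{Step 3: Small parameters.}
Write $u=\lambda^{-1}e+v$ with $e\in E$ and $v\perp E$. The symmetric operator
$\Delta+\Pi$ annihilates $E$. Since $\Pi\Psi=0$, we have
$\|\Pi v\|_2^2\le\frac12\|\nabla v\|_2^2$. Also $Je_j=ig_j$, so $J$ is
injective on $E$, and $\la Je,e\ra=0$ by \eqref{eq:basic}. By
\eqref{eq:expand},
\[
 \re\la Au,\bar\lambda^{-1}e-v\ra
 =\|\nabla v\|_2^2-\|\Pi v\|_2^2+\|Je\|_2^2
  +O(|\lambda|)\big(\|e\|_2+\|v\|_{H^1}\big)^2,
\]
because the cross term $\la Jv,e\ra-\la Je,v\ra$ is imaginary. For small
$\lambda$ this gives
$\|e\|_2+\|v\|_{H^1}\lesssim|\lambda|^{-1}\|Au\|_{H^{-1}}$.
\end{proof}

\subsection{Weighted estimates}

\begin{proposition}\label{prop:weighted}
\textup{(i)} Let $\alpha\in\{3/4,5/4,13/4\}$. Let $u\in H^1$ have mean zero,
with $\|Au\|_{H^{-1}_{\alpha-2}}\le1$. For $q\le2q_0$, at each center,
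\begin{equation}\label{eq:taylor}
 u=u(0)+\gamma\sum_{0<|n|<\alpha}c_np_n+r,
\end{equation}
where $u(0)$ is the value at the center and
\[
 |u(0)|+\|r\|_{H^1_\alpha}\le C_\lambda,\qquad
 |c_n|\le C_\lambda\min(1,|\lambda-n|)^{(\alpha-|n|)/2}.
\]
If $\alpha=13/4$ and $n=\pm1$, then $c_n$ must be replaced by
$a_n(nb-\lambda)$, with $|a_n|\le C_\lambda/\la\lambda\ra$.

\textup{(ii)} For $u\in H^1_{-3/4}$,
\[
 \inf_{c\in\C}\|u-c\|_{H^1_{-3/4}}
 \le C_\lambda\big(\|Au\|_{H^{-1}_{-11/4}}+|\la u,\Delta\chi_+\ra|\big).
\]

\textup{(iii)} For $u\in H^1$ and $2\le p\le4$,
\[
 \|\eta_0u\|_{W^{1,p}}\le
 C_\lambda\big(\|\eta_0Au\|_{W^{-1,p}}+\|u\|_{H^1}\big).
\]
\end{proposition}

\begin{proof}
(i) Proposition~\ref{prop:lap} gives $\|u\|_{H^1}\le C_\lambda$. For a constant
$c$, the function $v=\chi(u-c)/\gamma$ satisfies
\begin{equation}\label{eq:local}
 \mathcal Mv=(b\gamma)^{-1}\big(\chi Au+[\Delta,\chi](u-c)\big)-\mathcal Ev .
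\end{equation}
The operator $\mathcal E$ maps $H^1_\beta$ to $H^{-1}_\beta$ for every $\beta$.

Let $\alpha\le5/4$ and take $c=0$. Since $v\in H^1_{-3/4}$, the right side of
\eqref{eq:local} is bounded in $H^{-1}_{\alpha-2}$. We apply
Lemma~\ref{lem:taylor} to each mode $n\ne0$ and sum the squares. For $n=0$ we
integrate $v_0''\in q^\alpha H^{-1}$ twice. No term linear in $s$ appears,
because $v_0'\in L^2$. The bounds $|u(0)|+|c_n|\le C_\lambda$ follow from the
bound on the remainder, since $v=0$ for $1<q<2$.

Let $\alpha=13/4$ and take $c=u(0)$. By the case just proved, $v$ is bounded in
$\mathcal L+H^1_{5/4}$. As $\mathcal Ep_{\pm1}=O(q^3)$, the right side of
\eqref{eq:local} is bounded in $H^{-1}_{5/4}$. We conclude as before. The bound
on $a_n$ again comes from $1<q<2$.

(ii) Let $\varphi$ have mean zero and norm $1$ in $H^{-1}_{-5/4}$, and solve
$A(\bar\lambda)w=\varphi$. By (i) with $\alpha=3/4$, up to a constant,
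$w=c\chi_++r$ with $|c|+\|r\|_{H^1_{3/4}}\le C_\lambda$. Then
$\la u,\varphi\ra=\bar c\la u,\Delta\chi_+\ra+\la Au,r\ra$, and (ii) follows by
duality.

(iii) Apply \eqref{eq:ext2} and the Calder\'on--Zygmund estimate to
$\Delta(\eta_0u)=\eta_0Au-\eta_0Tu+[\Delta,\eta_0]u$.
\end{proof}

\section{Spectral derivatives and the representation formula}\label{sec:der}

\subsection{The Rayleigh equation}
Write $\hat v(\lambda)=\int_0^{\pm\infty}e^{i\lambda t}v(t)\,dt$ for
$\pm\im\lambda>0$. The function $h=B\omega$ satisfies
\begin{equation}\label{eq:h}
 (\partial_t+L_0)h=\partial_t\psi,\qquad\Delta\partial_t\psi=-L_0h .
\end{equation}
To gain decay in $\lambda$, we differentiate twice in time before transforming.
Put
\begin{equation}\label{eq:phi}
 \phi=(L_0-i\lambda)\widehat{\partial_t^2h}
     =BL^2\omega_0+\widehat{\partial_t^3\psi}.
\end{equation}
Then $\phi$ has mean zero, is holomorphic in $\lambda$, and solves
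\begin{equation}\label{eq:ray}
 A\phi=H,\qquad H=(\Delta+1)L^2\omega_0 .
\end{equation}

\begin{lemma}\label{lem:data}
The source $H$ is bounded in $\mathcal L+H^1_{5/4}$.
\end{lemma}

\begin{proof}
The function $\omega_0\in C^3$ has zero average on the circles
$q=\text{const}$. So $\omega_0$ and $\Delta\omega_0$ vanish at the centers, and
Taylor's formula gives $(\Delta+1)\omega_0\in\mathcal L+H^3_{5/4}$. A direct
computation shows that
\[
 (\Delta+1)L=L_0(\Delta+1)-2e_3\,\partial_x\partial_yB .
\]
The operator $L_0$ maps $\mathcal L+H^k_{5/4}$ to $\mathcal L+H^{k-1}_{5/4}$.
Since $e_3=O(q^2)$, we have $e_3H^k\subset H^k_{5/4}$ for $k\ge1$. It remains to
apply the identity twice.
\end{proof}

\subsection{The commuting derivative}
Define
\begin{equation}\label{eq:D}
 V=V_0+4bq^{-2}\chi\,|\partial_\theta|,\qquad D=\lambda\partial_\lambda+V .
\end{equation}
Then $[D,T]=0$ and $[D,V]=0$. For $q\le2q_0$ we have
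$V=-4bq^{-2}(\partial_s-|\partial_\theta|)$, so that
\begin{equation}\label{eq:Vp}
 V\big(p_nF(b)\big)=p_n\,bF'(b),\qquad
 V(\zeta^j\bar\zeta^k)=-8b\min(j,k)\,\zeta^{j-1}\bar\zeta^{k-1}.
\end{equation}

\begin{lemma}\label{lem:comm}
Away from the separatrix, $V$ maps $H^k_\alpha$ to $H^{k-1}_{\alpha-2}$ and
preserves smoothness at the centers. Let $\mathcal A$ be a second-order
differential operator with smooth coefficients. Suppose that, in the variables
$(s,\theta)$, the coefficients of $q^\mu\mathcal A$ are bounded with all their
derivatives. Then, away from the separatrix, the $k$-fold commutator
$\ad_V^k\mathcal A$ maps $H^1_\alpha$ to $H^{-1}_{\alpha-\mu-2k}$ and preserves
smoothness.
\end{lemma}

\begin{proof}
The first mapping property is clear. Smoothness is preserved by \eqref{eq:Vp}
and Taylor's formula.

Consider operators $q^{-\mu}\sum_{i+j\le2}a_{ij}(s)\partial_s^i\partial_\theta^j$,
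where the $a_{ij}(s)$ are pseudodifferential operators of order $0$ on the
circle, bounded with all $s$-derivatives. They map $H^1_\alpha$ to
$H^{-1}_{\alpha-\mu}$. The commutator $[|\partial_\theta|,a_{ij}]$ has order
$0$. So commuting with $V$ gives an operator of the same form, with $\mu+2$ in
place of $\mu$.
\end{proof}

Proposition~\ref{prop:weighted} does not allow the linear part of $H$. We
remove it with the explicit functions
\[
 Z_n=p_n\Big[\Big(b-\frac\lambda n\Big)\log\Big(1-\frac{nb}\lambda\Big)
      +\frac{b-1}2\Big],\qquad n=\pm1 .
\]
From $\Delta_0(p_nF(b))=p_n[\frac12(1-b)F''-F']$ and \eqref{eq:Vp} we get, for
$q\le2q_0$,
\begin{equation}\label{eq:Z}
 \mathcal MZ_n=-\tfrac32p_n,\qquad DZ_n=D^2Z_n=Z_n+\tfrac12p_n .
\end{equation}
The $b$-derivative of the bracket is $\log(1-nb/\lambda)+3/2$. Its $L^2(ds)$
norm on a dyadic annulus of radius $q$ is at most $C_\lambda|\log q|$. Hence
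$\chi Z_n$ has norm at most $C_\lambda$ in $\mathcal L+H^1_{5/4}$.

Let $\sum_{n=\pm1}\kappa_np_n$ be the linear part of $H$ at a center. Let
$\chi_1$ be a radial cutoff, equal to $1$ for $q\le q_0$ and supported in
$q<2q_0$. Summing over the two centers, we set
\[
 \phi^\sharp=-\tfrac23\chi_1\gamma\sum_{n=\pm1}\kappa_nZ_n,\qquad
 u=\phi-\phi^\sharp .
\]
We measure $u$, $Du$ and $D^2u$ in the spaces
\begin{gather*}
 \mathcal X_0=\{v\in\mathcal P_3+H^1_{13/4}:\eta_0v\in W^{1,4}\},\\
 \mathcal X_1=\{v\in\mathcal P_1+H^1_{5/4}:\eta_0v\in W^{1,3}\},\qquad
 \mathcal X_2=H^1_{-3/4}.
\end{gather*}
Constants are annihilated by $A$ and $V$. In the rest of this section, norms of
solutions and of their derivatives are taken modulo constants.

\begin{proposition}\label{prop:der}
We have $\|D^ju\|_{\mathcal X_j}\le C_\lambda$ for $j=0,1,2$. Moreover, $u$ and
$Du$ satisfy the conclusions of Proposition~\ref{prop:weighted}\textup{(i)},
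with $\alpha=13/4$ and $\alpha=5/4$ respectively.
\end{proposition}

\begin{proof}
\emph{Step 1: The source.}
By \eqref{eq:conj} and \eqref{eq:Z},
\[
 F:=Au=\Big(H-\chi_1b\gamma\sum\kappa_np_n\Big)
       +\tfrac23\sum\kappa_n\mathcal E'Z_n,\qquad
 \mathcal E'=\chi_1b\gamma\mathcal E+[\Delta,\chi_1]\gamma .
\]
The first term lies in $H^1_{5/4}$ and does not depend on $\lambda$.
Lemma~\ref{lem:comm} applies to $\mathcal E'$ with $\mu=0$, and
$\mathcal E'p_n=O(q^3)$. Smooth functions lie in $H^{-1}_\beta$ for $\beta<0$.
With \eqref{eq:Z} we obtain, away from the separatrix,
\begin{equation}\label{eq:F}
 \|D^jF\|_{H^{-1}_{5/4-2j}}\le C_\lambda,\qquad j=0,1,2 .
\end{equation}
Near the separatrix $F=H\in H^1$. So the assertions about $u$ follow from
Proposition~\ref{prop:weighted}(i) and (iii).

\step{Step 2: Regularity for fixed $\lambda$.}
The bounds in this step need not be uniform as $\lambda$ approaches $\R$. The
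flow of $L_0$ preserves area, so $T$ is bounded on $L^4$ and $u\in W^{2,4}$.
Away from the separatrix $T$ preserves each $H^k_\alpha$, it maps
$\mathcal P_3$ to smooth functions, and $F\in H^1_{5/4}$.

Write $u=p+r$ with $p\in\mathcal P_3$ and $r\in H^1_{13/4}$. The function
$Ap=F-Ar$ is smooth and lies in $H^{-1}_{5/4}$, hence in $H^1_{5/4}$. Elliptic
regularity for $\Delta r=F-Ap-Tr$ gives $r\in H^3_{13/4}$ away from the
separatrix. By Cauchy's formula the $\lambda$-derivatives of $u$ have the same
regularity.

Therefore $Du\in H^1(\T^2)$ and $D^2u\in L^2(\T^2)$. Away from the separatrix,
$D^2u\in H^1_{-3/4}$.

\step{Step 3: The commuted equations.}
Away from the separatrix, $[D,T]=0$ gives
\begin{equation}\label{eq:comm1}
 ADu=DF+[\Delta,V]u,\qquad
 AD^2u=D^2F+2[\Delta,V]Du+\big[V,[\Delta,V]\big]u .
\end{equation}
Near the separatrix $V=V_0$, and we need these equations in divergence form.
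Put $D'w=\lambda\partial_\lambda w+\dv(wV_0)$ and
$A_k=\dv(G_k\nabla\,\cdot\,)+\rho_kT$, where $G_0=I$, $\rho_0=1$ and
\[
 \rho_{k+1}=\dv(\rho_kV_0),\qquad
 G_{k+1}=V_0G_k+\rho_1G_k-(\nabla V_0)G_k-G_k(\nabla V_0)^{\mathsf T}.
\]
By Lemma~\ref{lem:field} these coefficients lie in $L^p$ for all $p<\infty$.
The $\rho_k$ are functions of $b$. We claim that
\begin{equation}\label{eq:lie}
 D'A_kw=A_kDw+A_{k+1}w .
\end{equation}
For the terms with $T$ this follows from $[D,T]=0$ and \eqref{eq:noflux}. For
the other terms, with $w$ smooth and $\varphi$ a test function, it is the
identity $\int\dv\big((G_k\nabla w\cdot\nabla\varphi)V_0\big)=0$, which also
follows from \eqref{eq:noflux}. By density, \eqref{eq:lie} holds in
distributions for $w\in W^{2,4}$, and for $w\in H^1$ if $k=0$. Hence, near the
separatrix,
\begin{equation}\label{eq:comm2}
 ADu=D'H-A_1u,\qquad AD^2u=(D')^2H-2A_1Du-A_2u .
\end{equation}

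\step{Step 4: The first derivative.}
By \eqref{eq:F} and Lemma~\ref{lem:comm} with $\mu=2$, the first right side in
\eqref{eq:comm1} is bounded by $C_\lambda$ in $H^{-1}_{-3/4}$. The first right
side in \eqref{eq:comm2}, multiplied by $\eta_0$, is bounded in $W^{-1,3}$.
Indeed $D'H\in L^2$, $\eta_0G_1\nabla u\in L^3$, and \eqref{eq:ext2} applies to
$\eta_0\rho_1Tu$. Proposition~\ref{prop:weighted}(i) and (iii) give the
assertions about $Du$.

\step{Step 5: The second derivative.}
In the same way, $\|AD^2u\|_{H^{-1}_{-11/4}}\le C_\lambda$. In particular
$\Delta D^2u\in H^{-1}$ near the separatrix, so $D^2u\in H^1_{-3/4}$.

To apply Proposition~\ref{prop:weighted}(ii), note that
$\la u,\Delta\chi_+\ra=\la\phi,\Delta\chi_+\ra=\la H,\chi_+\ra$ does not depend
on $\lambda$. Since $D^2=(\lambda\partial_\lambda)^2+2VD-V^2$,
\begin{equation}\label{eq:flux}
 \la D^2u,\Delta\chi_+\ra=\la2VDu-V^2u,\Delta\chi_+\ra .
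\end{equation}
This is at most $C_\lambda$ in modulus, because $\Delta\chi_+$ is smooth and
supported in an annulus of regular streamlines.
\end{proof}

\subsection{The spectral density}
Near $\lambda=0$, the two half-planes give the same solution to infinite order.

\begin{lemma}\label{lem:flat}
For $|\lambda|\le1/4$, $j=0,1,2$ and every $k\ge1$,
\[
 \|(D^j\phi)(\lambda)-(D^j\phi)(\bar\lambda)\|_{\mathcal X_j}
 \lesssim_kC_\lambda\big(|\lambda|^k+|\im\lambda|\big),
\]
where $C_\lambda$ does not depend on $k$.
\end{lemma}

\begin{proof}
For these $\lambda$ and $q\le4q_0$, the $T_n$ are smooth in $(b,\lambda)$,
uniformly in $n$. In particular $A(q^2p_{\pm1})=8p_{\pm1}+O(q^3)$ uniformly.
So the bound in $\mathcal X_0$ also holds for sources with a component in
$\mathcal L$, and the proof of Proposition~\ref{prop:der} applies to $\phi$
itself, with $F=H$.

Subtract \eqref{eq:ray}, \eqref{eq:comm1}, \eqref{eq:comm2} and
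\eqref{eq:flux} at $\bar\lambda$ from the same equations at $\lambda$. The
differences solve the same triangular system. The terms with $H$ cancel, and
the $j$th equation acquires the sources
\[
 \big(T(\bar\lambda)-T(\lambda)\big)(D^j\phi)(\bar\lambda),\qquad
 \binom ji\rho_i\big(T(\bar\lambda)-T(\lambda)\big)(D^{j-i}\phi)(\bar\lambda)
 \quad(1\le i\le j).
\]
Those of the second kind occur only in \eqref{eq:comm2}.

Near the centers, $T(\bar\lambda)-T(\lambda)$ maps $H^1_\alpha$ to itself and
$\mathcal P_3$ to $\mathcal L+H^1_{5/4}$, with norm $O(|\im\lambda|)$. Away from
the centers, \eqref{eq:expand} and \eqref{eq:ext2} show that
$\rho_i(T(\bar\lambda)-T(\lambda))$ maps $H^1$ to $W^{-1,4}$ with norm
$O(|\lambda|^k+|\im\lambda|)$. We now repeat the estimates of
Proposition~\ref{prop:der} for $j=0,1,2$ in turn.
\end{proof}

For real $\lambda\ne0$ put $\lambda_\pm=\lambda\pm i\eps|\lambda|$. These
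points lie on rays through the origin, so $D$ may be computed in the real
variable $\lambda$. By Proposition~\ref{prop:lap} and Fatou's theorem,
\[
 \Gamma(\lambda)=\frac1{2\pi i\lambda^3}\lim_{\eps\to0^+}
 \big(\phi(\lambda_+)-\phi(\lambda_-)\big)
\]
exists in $H^1$ for almost every $\lambda$.

The functions $\phi$ and $D\phi$ are bounded by $C_\lambda$ in
$\mathcal P_1+H^1_{5/4}$, and $V$ maps this space to $L^2$. Passing to weak
limits in Proposition~\ref{prop:der} and Lemma~\ref{lem:flat}, we obtain, for
every $k$,
\begin{equation}\label{eq:Gamma}
 \|\Gamma\|_{H^1}+\|V\Gamma\|_2+\|D\Gamma\|_2+\|VD\Gamma\|_2+\|D^2\Gamma\|_2
 \lesssim_k\min\big(|\lambda|^k,|\lambda|^{-2}\big).
\end{equation}
Set
\[
 \Phi_k(t)=\int_\R e^{-i\lambda t}\lambda^{-k}\Gamma(\lambda)\,d\lambda,
 \qquad k\in\{0,2\}.
\]
The orthogonality of $\omega_0$ to the $g_j$ is used only in the next lemma.

\begin{lemma}\label{lem:rep}
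For all $t$, $Q\psi(t)=Q\Phi_0(t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, the jump of $\phi$ across $\R$ is the Fourier transform of
$\partial_t^3\psi$. So the Fourier transform of $\psi-\Phi_0$ is supported at
$\lambda=0$, and $\psi-\Phi_0$ is a polynomial in $t$. By \eqref{eq:energy},
$Q(\psi-\Phi_0)$ is bounded. It is therefore a function $\psi_*$ independent of
$t$.

By the Riemann--Lebesgue lemma, $Q\omega(t)$ converges weakly in $L^2$ to
$\omega_*=\Delta\psi_*\in Y\cap E^\perp$. We have
$\partial_t\la\omega,g_j\ra=\la B\omega,e_j\ra=0$ and $g_j\perp E$, so
$\omega_*\perp g_j$. The limit is stationary for $\partial_tQ\omega=-QLQ\omega$,
so $L_0B\omega_*=\sum c_je_j$ for some $c_j$. Hence
$B\omega_*-\sum c_jg_j\in\ker L_0=Y^\perp$. Pairing with $\omega_*$ gives
$\la B\omega_*,\omega_*\ra=0$, and $\omega_*=0$ by \eqref{eq:basic}.
\end{proof}

\section{Cubic bounds near the centers}\label{sec:cubic}

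Throughout this section we work at one center, with $q\le q_0/2$.

\begin{proposition}\label{prop:cubic}
For $k\in\{0,2\}$ there is a linear function $l(t)$ of $\zeta,\bar\zeta$, with
coefficients $O(\la t\ra^{-1})$, such that
\[
 |\Pi(\Delta+1)\Phi_k(t)-l(t)|\lesssim q^3+q^{9/8}\la t\ra^{-1}.
\]
\end{proposition}

We need two lemmas. With $a_n=a_n(\lambda)$ from the expansion of $u$, put
\[
 R=\Pi u-\gamma\sum_{n=\pm1}a_n(nb-\lambda)p_n .
\]

\begin{lemma}\label{lem:R}
Let $|\lambda|\ge1/10$. Then
\begin{gather}
 |a_n|+|a_n'|\le C_\lambda\big(1+|\lambda-n|^{-7/8}\big),\label{eq:a}\\
 \|R\|_{L^2_\theta}\le C_\lambda q^2,\qquad
 |R_n|\le C_\lambda q^{13/4}\quad\text{if }|\lambda-nb|\le q^2 .\label{eq:R}
\end{gather}
Let $I$ be a segment of length $q^2$ that contains $\lambda$ and lies on a ray
through the origin. At the fixed radius $q$,
\begin{equation}\label{eq:dR}
 \Big(q^{-2}\int_I\|\partial_\lambda R\|_{L^2_\theta}^{9/8}\,|d\lambda|
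 \Big)^{8/9}\le C_\lambda q^{5/4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, $R=\gamma\sum_{|n|=2,3}c_np_n+\Pi r$, with $r$ bounded in
$H^1_{13/4}$. The bounds on $c_n$ and the embedding $H^1(\R_s)\subset L^\infty$
give \eqref{eq:R}. By \eqref{eq:Vp} we also have
$\|VR\|_{H^0_{5/4}}\le C_\lambda$.

Put $\tilde a_n=\lambda a_n'+(1+c_0)a_n$. By \eqref{eq:Vp},
\[
 DR=\Pi Du-\gamma\sum_{n=\pm1}\tilde a_n(nb-\lambda)p_n .
\]
The left side has no linear term. So $(n-\lambda)\tilde a_n$ is the coefficient
$c_n$ in the expansion of $Du$, and
$|\tilde a_n|\le C_\lambda|\lambda-n|^{-7/8}$. This proves \eqref{eq:a}. It
also shows that the $H^1(ds\,d\theta)$ norm of $DR$, on the annulus between the
radii $q$ and $2q$, is at most
\begin{equation}\label{eq:DR}
 C_\lambda q^{5/4}W(\lambda),\qquad
 W(\lambda)=1+\sum_{n=\pm1}\big(q^2/|\lambda-n|\big)^{7/8}.
\end{equation}
On any segment $I'$ we have $\int_{I'}W^{9/8}\lesssim q^2+|I'|$.

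Since $\lambda\partial_\lambda R=DR-VR$, it remains to bound the trace of $VR$
at the radius $q$. Along a curve $\lambda/b=\text{const}$,
\[
 \frac d{ds}VR=|\partial_\theta|VR-\frac{q^2}{4b}\,VDR .
\]
As $|\partial_\theta|\ge0$, the norm at $q$ is controlled by the values at
larger radii:
\[
 \|VR(q,\lambda)\|_{L^2_\theta}\lesssim\int_q^{2q}
 \big(\|VR\|_{L^2_\theta}+q^2\|VDR\|_{L^2_\theta}\big)
 \Big(q',\lambda\frac{b(q')}{b(q)}\Big)\frac{dq'}{q'} .
\]
For $\lambda\in I$, the parameters on the right stay in a segment of length
$O(|\lambda|q^2)$. H\"older's inequality, Fubini's theorem and \eqref{eq:DR}
give
\[
 \int_I\|VR\|_{L^2_\theta}^{9/8}\,|d\lambda|
 \le C_\lambda|\lambda|q^2\,(q^{5/4})^{9/8}.
\]
Dividing by $|\lambda|^{9/8}$ proves \eqref{eq:dR}.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $0<\delta<1/2$, $\mu\in\C\setminus\R$ and $\mu_0=\re\mu$. Let
$\varphi\in W^{1,1}(\R)$ be supported in $|\lambda-\mu_0|\le3$. Suppose that
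$|\varphi(\mu_0)|\le\delta$, and that $\int_I|\varphi'|^{9/8}\le\delta$ for
every interval $I$ of length $\delta$. Then
\[
 \Big|\int e^{-i\lambda t}\frac{\varphi(\lambda)}{\lambda-\mu}\,d\lambda\Big|
 \lesssim\delta+\frac{\log(1/\delta)}{\la t\ra}.
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives
$|\varphi(\lambda)-\varphi(\mu_0)|\lesssim
\delta^{8/9}|\lambda-\mu_0|^{1/9}+|\lambda-\mu_0|$. Split the integral with the
cutoff $\vartheta((\lambda-\mu_0)/\delta)$.

In the inner part we may replace $\varphi$ by $\varphi(\mu_0)$, at a cost
$O(\delta)$. What remains is $O(\delta)$ too, because the Fourier transform of
$(\lambda-\mu)^{-1}$ is bounded by $2\pi$ and that of the cutoff is bounded in
$L^1$. In the outer part the amplitude has $W^{1,1}$ norm $O(\log(1/\delta))$,
and we integrate by parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Choose a smooth $\vartheta_0(\lambda)$ that equals $1$ for $|\lambda|\le1/8$ and
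$0$ for $|\lambda|\ge1/4$. We use it to split $\Phi_k$ into two parts.

\step{Step 1: Low frequencies.}
For $|\lambda|\le1/4$ there is no resonance in the disk $q<q_0$. There,
$A\Gamma=0$ and $A\partial_\lambda\Gamma=-(\partial_\lambda T)\Gamma$. The
operators $T-\Pi$ and $\partial_\lambda T$ are averages of rotations, with
kernels in $L^2_\theta$ that depend smoothly on $b$. So they are bounded on
every Sobolev space of the disk.

By elliptic regularity and \eqref{eq:Gamma}, $\Gamma$ and
$\partial_\lambda\Gamma=\lambda^{-1}(D-V)\Gamma$ are $O(|\lambda|^3)$ in $C^3$
on $q\le q_0/2$. After one integration by parts, this part of
$\Pi(\Delta+1)\Phi_k$ is $O(\la t\ra^{-1})$ in $C^1$, and in the same way in
$C^2$. It vanishes at the center, so it has the required form.

\step{Step 2: Reduction of the other frequencies.}
By \eqref{eq:ray}, $(\Delta+1)\phi=H+(1-T)\phi$. So the other part is, up to a
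constant factor, the limit as $\eps\to0^+$ of
\begin{equation}\label{eq:high}
 \sum_\pm\pm\sum_{n\ne0}e^{in\theta}\int e^{-i\lambda t}m(\lambda)
 \frac{\phi_n(q,\lambda_\pm)}{\lambda-\mu_n}\,d\lambda,\qquad
 m=\frac{1-\vartheta_0}{\lambda^{k+2}},\quad\mu_n=\frac{nb\lambda}{\lambda_\pm}.
\end{equation}
The pole $\mu_n$ is constant on each half-line and tends to $nb$.

To give \eqref{eq:high} a meaning, write $m=\sum_{j\in\Z}m_j$. Here $m_j$ is
supported in an interval $I_j\not\ni0$ of length at most $1$, on which
$\la\lambda\ra\sim\la j\ra$, and $\|m_j\|_{C^1}\lesssim\la j\ra^{-2}$. We take
the limit in distributions for each $j$, and then sum. We treat separately the
three terms of
\[
 \Pi\phi=R+\gamma\sum_{n=\pm1}a_n(nb-\lambda)p_n+\phi^\sharp .
\]

\step{Step 3: The remainder $R$.}
Fix $j$ and $q$, and let $\eps$ be small. Boundedly many $n$ have $nb$ within
distance $1$ of $I_j$. For these we apply Lemma~\ref{lem:osc} with
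$\delta=q^2$. By Lemma~\ref{lem:R}, they contribute at most
\[
 C\la j\ra^{-3/2}q^{5/4}\big(q^2+\la t\ra^{-1}\log(1/q)\big).
\]
For the other $n$, the sum of $|\lambda-\mu_n|^{-2}$ is bounded on $I_j$. One
integration by parts and the Cauchy--Schwarz inequality in $n$ bound their
total by
\[
 C\la t\ra^{-1}\|m_jR\|_{W^{1,1}_\lambda L^2_\theta}
 \lesssim\la j\ra^{-3/2}q^{5/4}\la t\ra^{-1}.
\]
The sum over $j$ is $O(q^3+q^{9/8}\la t\ra^{-1})$.

\step{Step 4: The two explicit terms.}
In the terms with $a_n$ the denominator cancels. They give $\gamma p_n$ times
the Fourier transform of a function that is bounded in $W^{1,1}(\R)$, by
\eqref{eq:a}. Since $\gamma=1+O(q^2)$, they have the required form.

Finally, $\phi^\sharp_n/(\lambda-nb)$ is a bounded multiple of
\[
 \gamma q\Big[\log\Big(1-\frac{nb}\lambda\Big)
       +\frac{n(b-1)}{2(nb-\lambda)}\Big].
\]
The jump of the logarithm is $\pm2\pi i$ between $0$ and $nb$, and zero
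elsewhere. The jump of the fraction is a Dirac mass of size $O(q^2)$. So
$\phi^\sharp$ contributes bounded multiples of
\[
 p_n\int_0^ne^{-i\lambda t}m(\lambda)\,d\lambda+O(q^3),\qquad n=\pm1 .
\]
The integral is $O(\la t\ra^{-1})$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Put $\xi=Q\psi=\Delta^{-1}Q\omega$. Then $h=(\Delta+1)\xi=(\Delta+1)\Phi_0$, by
Lemma~\ref{lem:rep}.

\subsection{Inviscid damping}

\begin{lemma}\label{lem:V2}
We have $\sup_t\|V^2\Phi_2(t)\|_2\lesssim1$.
\end{lemma}

\begin{proof}
For $m\in C_c^\infty(\R\setminus\{0\})$, the function
$\psi_m=\int e^{-i\lambda t}m\Gamma\,d\lambda$ is the convolution of $\psi$ with
a Schwartz function of time. In particular $\Delta\psi_m\in Y$. Conservation of
the form $\la B\cdot,\cdot\ra$ gives
$\la B\omega(t),\omega(t')\ra=\la\psi(t-t'),(\Delta+1)\omega_0\ra$. Therefore
\[
 \|\Delta\psi_m(t)\|_2^2-\|\nabla\psi_m(t)\|_2^2
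 =\int|m|^2\la\Gamma,(\Delta+1)\omega_0\ra\,d\lambda .
\]
Let $m$ increase to $\lambda^{-2}$. By \eqref{eq:Gamma}, $\Phi_2(t)$ is bounded
in $H^2$, and $\Delta\Phi_2\in Y$. Away from the centers $V^2$ maps $H^2$ to
$L^2$, by Lemma~\ref{lem:field}.

Near a center, $\Delta\Phi_2=\Pi(\Delta+1)\Phi_2-\Pi\Phi_2$ is bounded, by
Proposition~\ref{prop:cubic}. So $\Phi_2$ is bounded in $C^{1,1/2}$. The same
identity then shows that $\Delta\Phi_2$ is a linear function plus $O(q^{9/8})$.
Expanding the Newtonian potential to third order, we get $\Phi_2=p+r$, where
$p$ is a cubic polynomial and
\[
 r=O(q^{25/8}),\qquad\Delta r=O(q^{9/8}).
\]
Interior estimates on dyadic annuli give $r\in H^2_3$, so
$V^2r\in H^0_{-1}=L^2$. The function $V^2p$ is smooth. All these bounds are
uniform in $t$.
\end{proof}

Since $\lambda\partial_\lambda=D-V$, we have
$\lambda^2\partial_\lambda^2=D^2-D-2VD+V+V^2$. We integrate by parts twice in
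$\Phi_0$, testing against smooth mean-zero functions that vanish near the
centers. By \eqref{eq:Gamma} there are no boundary terms at $0$ or at infinity.
Modulo constants, we obtain
\[
 -t^2\Phi_0(t)=\int e^{-i\lambda t}\lambda^{-2}(D^2-D-2VD+V)\Gamma\,d\lambda
 +V^2\Phi_2(t).
\]
By \eqref{eq:Gamma} and Lemma~\ref{lem:V2}, the right side is bounded in $L^2$.
As $\Phi_0$ has mean zero and $\xi=Q\Phi_0$, this proves \eqref{eq:str}. Then
\eqref{eq:vel} follows from \eqref{eq:energy} and
$\|\nabla\xi\|_2^2\le\|\xi\|_2\|Q\omega\|_2$.

\subsection{Boundedness of the vorticity}

\begin{lemma}\label{lem:Linfty}
We have $\sup_{t\ge0}\|h(t)\|_\infty\lesssim1$.
\end{lemma}

\begin{proof}
Since $P\partial_t\psi=PL_0h$, equation \eqref{eq:h} reads
\begin{equation}\label{eq:transport}
 (\partial_t+L_0)h=\partial_t\xi+PL_0(\Delta+1)\xi .
\end{equation}
The finite-rank operator $PL_0(\Delta+1)$ is bounded from $L^2$ to $L^\infty$.

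Let $I=[j,j+1]$. By \eqref{eq:str} and \eqref{eq:energy},
$\|\xi\|_{L^2(I;L^2)}\lesssim\la j\ra^{-2}$ and $\|\xi\|_{H^5(I;H^2)}\lesssim1$.
Interpolation gives
\[
 \|\xi\|_{H^1(I;H^{2/5})}\lesssim\la j\ra^{-8/5},\qquad
 \|\xi\|_{H^2(I;H^{4/5})}\lesssim\la j\ra^{-6/5}.
\]
Since $H^{4/5}\subset L^{10}$, the time derivative of the right side of
\eqref{eq:transport} lies in $L^1_tL^{10}$. Transport preserves $L^p$ norms. So
$\partial_th$ is bounded in $L^{10}$, and $\partial_t\xi$ is bounded in
$W^{2,10}$.

We now use $H^{2/5}\subset L^{10/3}$ and the Gagliardo--Nirenberg inequality
$\|v\|_\infty\lesssim\|v\|_{10/3}^{3/4}\|v\|_{W^{2,10}}^{1/4}$. They give
$\int_I\|\partial_t\xi\|_\infty\,dt\lesssim\la j\ra^{-6/5}$. Hence the right side
of \eqref{eq:transport} lies in $L^1_tL^\infty$.
\end{proof}

\subsection{Vorticity depletion}
By Lemma~\ref{lem:Linfty}, $\Delta\xi=Q\omega=h-\xi$ is bounded. This proves
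\eqref{eq:dep} away from the centers. It also shows that $\xi$ is uniformly
Lipschitz.

Near a center $q\sim d$, and $Q\omega=\Pi h-\Pi\xi$ because $Q\omega\in Y$.
Proposition~\ref{prop:cubic} gives
\[
 |\Pi h|\lesssim d^3+d\la t\ra^{-1}.
\]
Since $\xi$ is Lipschitz, it follows that $|Q\omega|\lesssim d$ everywhere.

It remains to improve the bound on $\Pi\xi$. Let $\mathbb B_\delta$ be the disk
of radius $\delta\lesssim1$ about the center, with $\xi$ extended periodically.
The interior gradient estimate and \eqref{eq:str} give
\[
 \sup_{\mathbb B_\delta}|\nabla\xi|
 \lesssim\delta\sup_{\mathbb B_{2\delta}}|Q\omega|+\delta^{-2}\|\xi\|_2
 \lesssim\delta^2+\delta^{-2}\la t\ra^{-2}.
\]
At a point with small $d$, take $\delta=2d+\la t\ra^{-1/2}$. The streamline
through the point lies in $\mathbb B_{2d}$, so
$|\Pi\xi|\lesssim d\,(d^2+\la t\ra^{-1})$. This proves \eqref{eq:dep} almost
everywhere, and hence everywhere, since $Q\omega(t)$ is continuous. The proof
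of Theorem~\ref{thm:main} is complete. \qed

\section*{Declaration on the use of AI}
The argument and the text of this paper were produced by an AI system. They
have not been refereed or formally verified.

\end{document}
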